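\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem*{DRT}{Determinantal Rank Theorem}
\newtheorem*{LRT}{Level Rank Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\dcat}[1]{\mathsf{D}(#1)}
\newcommand{\hh}[1]{\operatorname{H}(#1)}
\newcommand{\HH}[2]{\operatorname{H}_{#1}(#2)}
\newcommand{\CH}[1]{\operatorname{H}^{*}(#1;\mathbb Q)}
\newcommand{\level}{\operatorname{level}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\lotimes}{\otimes^{\operatorname{L}}_R}
\newcommand{\shift}{\mathsf{\Sigma}}
\newcommand{\fm}{\mathfrak m}
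\newcommand{\fp}{\mathfrak p}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Ranks of syzygies]{Determinantal ideals,\\ levels of perfect complexes,\\ and ranks of syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Binomial lower bounds are proved for the ranks of the differentials of a finite free complex on which an ideal of maximal minors acts trivially. They hold over every Cohen-Macaulay local ring, and the constants are optimal. One consequence is the Rank Conjecture of Buchsbaum, Eisenbud, and Horrocks, in its strong form, for modules whose length is large compared to their Loewy length. Others bound the ranks in a finite free complex in terms of its level, and the cohomology of a space with an almost free torus action in terms of its genus.
\end{abstract}

\maketitle

\section{Introduction}

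Let $F$ be a finite free resolution of a nonzero module $M$ of finite length over a local ring $(R,\fm,k)$ of dimension $d$. The Rank Conjecture of Buchsbaum and Eisenbud~\cite{BE} and Horrocks~\cite[Problem 24]{Ha} asserts that $\rank F_i\ge\binom di$. Its strong form asserts that the $i$th differential of $F$ has rank at least $\binom{d-1}{i-1}$; see \cite[4.2]{BG}. The Rank Conjecture is known for multigraded modules~\cite{Cha,Sa}, for graded modules of small regularity~\cite{Er}, and when $R$ is regular and $\fm^2M=0$; see~\cite{Ch}. Avramov, Iyengar, and Neeman~\cite[5.1]{AIN} proved the inequalities $\rank F_i\ge\binom di$ when $F$ is a DG module over the Koszul complex on a system of parameters, even if $F$ is not a resolution.

Some hypothesis is needed for complexes that are not resolutions. Iyengar and Walker~\cite{IW} found complexes with nonzero homology of finite length and total rank less than $2^d$. Work of Walker~\cite{Wa} rules this out for resolutions over large classes of rings. Work of VandeBogert~\cite{Va} rules it out for all complexes over regular rings of characteristic two. These last two results do not bound individual ranks.

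In this paper individual ranks are bounded under a hypothesis that is invariant under quasi-isomorphisms. An ideal $I$ \emph{acts trivially} on $F$ if the inclusion $IF\to F$ is zero in the derived category. For a resolution of $M$ this just means $IM=0$. The main result, Theorem~\ref{thm:main}, reads as follows; $\ell$ denotes length.

\begin{DRT}
Let $R$ be a Cohen-Macaulay local ring of dimension $d\ge1$, and $I$ an $\fm$-primary ideal generated by the maximal minors of some $n\times(n+d-1)$ matrix.

If $I$ acts trivially on a finite free complex $F$, then one has
\[
\rank\partial^F_{s+i}\ \ge\ \binom{d-1}{i-1}\,\frac{\ell(\HH sF)}{\ell(R/I)}
\qquad\text{for all $s\in\bbZ$ and $1\le i\le d$.}
\]
\end{DRT}

For every $I$ and every $i$ there is a resolution for which equality holds.

Every power of a parameter ideal is an ideal of the required kind. Thus, over a regular local ring, the strong form of the Rank Conjecture holds for every module with $\fm^nM=0$ and $\ell(M)\ge\ell(R/\fm^n)$. No grading and no restriction on the characteristic is needed.

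A variant of the Ghost Lemma shows that $\fm^n$ acts trivially on complexes of level $n$ with respect to $k$, in the sense of \cite{ABIM}. This gives the

\begin{LRT}
If $R$ is regular and $F$ is a finite free complex of level at most $n$ with respect to $k$, then one has
\[
\rank F_{s+i}\ \ge\ \binom di\,\binom{d+n-1}{n-1}^{-1}\ell(\HH sF)
\qquad\text{for all $s\in\bbZ$ and $0\le i\le d$.}
\]
\end{LRT}

The level is at most the sum of the Loewy lengths of the modules $\HH sF$. When it is bounded, the conjectured inequalities therefore hold for arbitrary complexes, up to a factor that is polynomial in $d$. The examples in \cite{IW} show that such a factor cannot be avoided. These applications are in Section~\ref{sec:local}, and a version for torus actions is in Section~\ref{sec:tori}.

These results do not settle the Rank Conjecture. In particular, they reach the conjectured bound for a cyclic module only when its length is very close to that of a determinantal ring mapping onto it; see \ref{ssec:open}.

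The proof compares $F$ with the complexes of Eagon--Northcott and Buchsbaum--Rim attached to $I$. For $n=1$ these are Koszul complexes, and the comparison is standard. The idea of testing a resolution against objects with pure resolutions is central to the work of Eisenbud and Schreyer~\cite{ES}. For graded modules over a polynomial ring that are concentrated in $n$ consecutive degrees, the case $I=\fm^n$ can also be extracted from their description of cohomology tables. Here a deformation of the matrix replaces the grading. It also prevents cancellation between different homology modules of $F$.

\section{Perfect complexes}
\label{sec:perfect}

From here until the end of Section~\ref{sec:local}, $(R,\fm,k)$ is a Cohen-Macaulay local ring of dimension $d\ge1$, and $\dcat R$ is its derived category. This section fixes notation and describes the complexes that serve as tests.

\subsection{Ranks and lengths}
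\label{ssec:ranks}
A \emph{finite free complex} is a bounded complex of finitely generated free modules. For a complex $X$ whose total homology has finite length, set
\[
h_X(z):=\sum_{j\in\bbZ}\ell(\HH jX)\,z^j\,.
\]
Let $F$ be a finite free complex with homology of finite length. For every prime $\fp\ne\fm$ the complex $F_\fp$ is split exact, so the image of $(\partial^F_j)_\fp$ is free of rank
\[
r_j(F):=\sum_{m\ge j}(-1)^{m-j}\rank F_m\,.
\]
This is the rank of $\partial^F_j$. Since $d\ge1$ such primes exist. Hence the numbers $r_j(F)$ are non-negative and almost all zero. They satisfy
\begin{equation}
\label{eq:ranks}
\rank F_j=r_j(F)+r_{j+1}(F)\,.
\end{equation}

Let $N$ be a module of finite length, and let $b_j$ be the length of the image of $N\otimes_R\partial^F_j$. The length of $\HH j{N\otimes_RF}$ equals $\ell(N)\rank F_j-b_j-b_{j+1}$. In view of \eqref{eq:ranks} this gives
\begin{equation}
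\label{eq:upper}
h_{N\otimes_RF}(z)=(1+z)\sum_{j\in\bbZ}\big(\ell(N)\,r_{j+1}(F)-b_{j+1}\big)z^j\,.
\end{equation}

\subsection{Trivial actions}
\label{ssec:trivial}
An ideal $I$ \emph{acts trivially} on a complex $X$ if the natural morphism $I\lotimes X\to X$ is zero in $\dcat R$. When $X$ is finite free this morphism is represented by the inclusion $IX\to X$. The condition implies $I\hh X=0$, because multiplication by any element of $I$ factors through $I\lotimes X$.

If $X$ is a complex of $R/I$-modules, then $X\to(R/I)\lotimes X$ has a left inverse, given by multiplication. Thus $I$ acts trivially on $X$, and hence on every retract of $X$ in $\dcat R$.

\subsection{Determinantal complexes}
\label{ssec:det}
Let $\varphi\colon P\to Q$ be a homomorphism of free modules of ranks $n+d-1$ and $n\ge1$ over a commutative noetherian ring $A$. Write $I_m(\varphi)$ for its ideal of minors of size $m$. For $0\le i\le d-1$ there is a finite free complex $C^i(\varphi)$ with
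\[
C^i(\varphi)_j=
\begin{cases}
\bigwedge^jP\otimes_A\Sym^{i-j}Q & 0\le j\le i\,,\\
\bigwedge^{n+j-1}P\otimes_A(\Sym^{j-i-1}Q)^* & i<j\le d\,.
\end{cases}
\]
For $i=0$ it is the Eagon--Northcott complex and for $i=1$ the Buchsbaum--Rim complex. The following facts are proved in \cite[\S2.C]{BV} and \cite[\S A2.6]{Ei}.
\begin{enumerate}[\quad\rm(1)]
\item
The construction commutes with base change.
\item
The map $\partial_{i+1}\colon\bigwedge^{n+i}P\to\bigwedge^iP$ is contraction with $\bigwedge^n\varphi$, so its entries lie in $I_n(\varphi)$. The other differentials are linear in the entries of $\varphi$.
\item
If $\varphi$ is surjective, then $C^i(\varphi)$ is split exact.
\item
If $I_n(\varphi)$ has grade $d$, then $C^i(\varphi)$ is a free resolution of the module
\[
N^i(\varphi):=
\begin{cases}
A/I_n(\varphi) & i=0\,,\\
\Sym^i(\Coker\varphi) & 1\le i\le d-1\,.
\end{cases}
\]
\end{enumerate}
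Each $N^i(\varphi)$ is annihilated by $I_n(\varphi)$, and has the same support as $A/I_n(\varphi)$.

Let $C^i_-(\varphi)$ be the subcomplex of $C^i(\varphi)$ formed by the terms of degree at most $i$, and let $C^i_+(\varphi)$ be the quotient complex.

Suppose that some maximal minor of $\varphi$ is a unit. Then $\Ker\varphi$ is a free direct summand of $P$ of rank $d-1$, and by (2) the image of $\partial_{i+1}$ is $\bigwedge^i\Ker\varphi$. By (3) there are homotopy equivalences
\begin{equation}
\label{eq:halves}
C^i_-(\varphi)\simeq\shift^{i}{\textstyle\bigwedge^i}\Ker\varphi
\quad\text{and}\quad
C^i_+(\varphi)\simeq\shift^{i+1}{\textstyle\bigwedge^i}\Ker\varphi\,.
\end{equation}

An ideal of $R$ will be called \emph{determinantal} if it is $\fm$-primary and has the form $I_n(\varphi)$ for some $\varphi\colon R^{n+d-1}\to R^n$. The next result goes back to Buchsbaum and Rim~\cite{BR} and Kirby~\cite{Ki}; a proof is included for completeness.

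\begin{lemma}
\label{lem:length}
If $I=I_n(\varphi)$ is determinantal, then $\ell(N^i(\varphi))=\ell(R/I)$ holds for $0\le i\le d-1$.
\end{lemma}

\begin{proof}
Let $Y$ be an $n\times(n+d-1)$ matrix of indeterminates, and set $A:=R[Y]_{(\fm,Y)}$ and $\Phi:=\varphi+Y$. The entries of $\Phi$ are indeterminates over $R$. Hence $I_n(\Phi)$ has grade $d$, and $I_{n-1}(\Phi)$ is not contained in any prime of height $d$; see \cite[2.5]{BV}.

By \ref{ssec:det}(4) the $A$-module $N^i(\Phi)$ is perfect of grade $d$. It is therefore Cohen-Macaulay, and its dimension equals the number of entries of $Y$. Modulo $Y$ it becomes $N^i(\varphi)$, which has finite length. Thus $Y$ is a system of parameters for $N^i(\Phi)$, and the associativity formula for multiplicities gives
\[
\ell(N^i(\varphi))=e(Y;N^i(\Phi))=\sum_{\fp}\ell_{A_\fp}\big(N^i(\Phi)_\fp\big)\,e(Y;A/\fp)\,.
\]
The sum runs over the primes of height $d$ that contain $I_n(\Phi)$.

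Such a prime $\fp$ does not contain $I_{n-1}(\Phi)$. So $(\Coker\Phi)_\fp$ is cyclic, and hence isomorphic to $(A/I_n(\Phi))_\fp$. The same then holds for its symmetric powers. Thus the sum does not depend on $i$.
\end{proof}

\subsection{Powers of parameter ideals}
\label{ssec:powers}
Let $J=(x_1,\dots,x_d)$ be a parameter ideal of $R$, and consider the $n\times(n+d-1)$ matrix
\[
\tau_n:=
\begin{bmatrix}
x_1&x_2&\cdots&x_d&&\\
&\ddots&\ddots&&\ddots&\\
&&x_1&x_2&\cdots&x_d
\end{bmatrix}.
\]
One has $I_n(\tau_n)=J^n$; this holds already over $\bbZ[x_1,\dots,x_d]$, see \cite[\S2.A]{BV}. Thus $J^n$ is determinantal. As $x_1,\dots,x_d$ is a regular sequence, one has
\begin{equation}
\label{eq:colength}
\ell(R/J^n)=\binom{d+n-1}{n-1}\,\ell(R/J)\,.
\end{equation}

\subsection{Levels}
\label{ssec:levels}
Write $\level^JX\le1$ if $X$ is a retract in $\dcat R$ of a complex of $R/J$-modules. For $n\ge2$, write $\level^JX\le n$ if $X$ is a retract of the middle term of an exact triangle $W'\to W\to W''\to\shift W'$ with $\level^JW'\le1$ and $\level^JW''\le n-1$.

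When $R$ is regular, $\level^\fm X$ is at most the level of $X$ with respect to $k$, as defined in \cite{ABIM}. If $\hh X$ is bounded and nonzero, and $J^{n_s}\HH sX=0$ for each $s$, then one has
\[
\level^JX\le\sum_{s}n_s\,.
\]
Indeed, one can first filter $X$ by its canonical truncations, and then filter each homology module by the powers of $J$.

The proof of the next result follows that of the Ghost Lemma; cf.~\cite[\S2]{AIN}.

\begin{lemma}
\label{lem:level}
If $J$ is a parameter ideal and $\level^JX\le n$, then $J^n$ acts trivially on $X$.
\end{lemma}

\begin{proof}
Set $G_a:=J^a\lotimes(-)$. We prove, by induction on $n$, that the natural morphism $G_{a+n}X\to G_aX$ is zero for every $a\ge0$. The case $a=0$ is the assertion of the lemma. The property passes to retracts.

For $n=1$ we may assume that $X$ is a complex of $R/J$-modules. Work first over the graded polynomial ring $\bbZ[x_1,\dots,x_d]$. For $a\ge1$ the complex $C^0(\tau_a)$ provides a free resolution $L^a$ of $(x_1,\dots,x_d)^a$, with $L^a_j$ generated in degree $a+j$. Let $L^0$ be the ring itself. The inclusion of the $(a+1)$st power in the $a$th one lifts to a homogeneous morphism $L^{a+1}\to L^a$. For degree reasons its entries are linear forms.

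By \ref{ssec:det}(4), base change to $R$ yields a morphism of free resolutions that lifts $J^{a+1}\subseteq J^a$ and has entries in $J$. Its tensor product with $X$ is zero, as desired.

For $n\ge2$ we may assume there is an exact triangle $W'\to X\to W''\to\shift W'$ as in \ref{ssec:levels}. By naturality and the induction hypothesis, the composition
\[
G_{a+n}X\lra G_{a+1}X\lra G_{a+1}W''
\]
is zero. Hence its first map factors through $G_{a+1}W'$. The composition $G_{a+1}W'\to G_{a+1}X\to G_aX$ factors through $G_{a+1}W'\to G_aW'$, which is zero. Thus $G_{a+n}X\to G_aX$ is zero.
\end{proof}

\section{Ranks of differentials}
\label{sec:main}

This section contains the proof of the Determinantal Rank Theorem, in the following form.

\begin{theorem}
\label{thm:main}
Let $R$ be a Cohen-Macaulay local ring of dimension $d\ge1$ and $F$ a finite free complex. If a determinantal ideal $I$ acts trivially on $F$, then for each integer $s$ there are inequalities
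\begin{align}
\label{eq:main1}
r_{s+i}(F)&\ge\binom{d-1}{i-1}\frac{\ell(\HH sF)}{\ell(R/I)}&&\text{for }1\le i\le d\,,\\
\label{eq:main2}
\rank F_{s+i}&\ge\binom{d}{i}\frac{\ell(\HH sF)}{\ell(R/I)}&&\text{for }0\le i\le d\,.
\end{align}
\end{theorem}

The argument is completed after Proposition~\ref{prp:halves}.

\begin{remark}
\label{rem:sharp}
The inequality \eqref{eq:main1} is optimal for every $I=I_n(\varphi)$ and every $i$. Indeed, the complex $F=C^{i-1}(\varphi)$ resolves an $R/I$-module, whose length is $\ell(R/I)$ by Lemma~\ref{lem:length}. Localizing at a minimal prime and using \eqref{eq:halves} gives $r_i(F)=\binom{d-1}{i-1}$.

The hypothesis cannot be weakened to $I\hh F=0$. Let $R=\bbQ[[x_1,\dots,x_d]]$ with $d=2m$. Iyengar and Walker~\cite{IW} consider the cone of the morphism $k\to\shift^2k$ defined by a symplectic form. Its homology is annihilated by $\fm$, and its minimal free resolution has total rank $\binom{2m+2}{m+1}$. This is less than $2^d$ for $d\ge8$.
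\end{remark}

The first step is a form of semicontinuity of homology that keeps track of degrees. The argument is standard; a version for total lengths appears in \cite[\S2]{Va}.

\begin{lemma}
\label{lem:semicontinuity}
Set $A:=R[t]_{(\fm,t)}$ and $\fp:=\fm A$. Let $X$ be a finite free $A$-complex whose homology is annihilated by a power of $\fp$.

There is then a Laurent polynomial $q(z)$ with non-negative coefficients such that
\[
h_{X/tX}(z)=h_{X_\fp}(z)+(1+z)q(z)\,,
\]
where lengths are taken over $R$ on the left and over $A_\fp$ on the right.
\end{lemma}

\begin{proof}
The ring $A/\fp$ is a discrete valuation ring with uniformizer $t$. Each module $H_j:=\HH jX$ has a finite filtration with factors $A/\fp$ and $k$. On modules with such a filtration the functions
\[
H\mapsto\ell(H/tH)-\ell(0:_Ht)\quad\text{and}\quad H\mapsto\ell_{A_\fp}(H_\fp)
\]
are additive. They agree on $A/\fp$ and on $k$, so they are equal.

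Set $q_j:=\ell(0:_{H_j}t)$. The exact sequence
\[
0\lra H_j/tH_j\lra\HH j{X/tX}\lra(0:_{H_{j-1}}t)\lra0
\]
now yields $\ell(\HH j{X/tX})=\ell_{A_\fp}((H_j)_\fp)+q_j+q_{j-1}$. Take $q(z)=\sum_jq_jz^j$.
\end{proof}

Each half of a determinantal complex deforms to a free module. This bounds its homology with arbitrary coefficients from below.

\begin{proposition}
\label{prp:halves}
Let $F$ be a finite free $R$-complex with homology of finite length, and $\varphi\colon R^{n+d-1}\to R^n$ a homomorphism. For $0\le i\le d-1$ there are Laurent polynomials $q_-(z)$ and $q_+(z)$ with non-negative coefficients such that
\begin{align*}
h_{C^i_-(\varphi)\otimes_RF}(z)&=\tbinom{d-1}{i}\,z^{i}\,h_F(z)+(1+z)q_-(z)\,,\\
h_{C^i_+(\varphi)\otimes_RF}(z)&=\tbinom{d-1}{i}\,z^{i+1}\,h_F(z)+(1+z)q_+(z)\,.
\end{align*}
\end{proposition}

\begin{proof}
Let $A$ and $\fp$ be as in Lemma~\ref{lem:semicontinuity}. With $E$ the identity matrix of size $n$, set
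\[
\varphi_t:=\varphi+t\,[\,E\mid0\,]\quad\text{and}\quad X_\pm:=C^i_\pm(\varphi_t)\otimes_RF\,.
\]
Each $X_\pm$ has a finite filtration whose factors are suspensions of $A\otimes_RF$. Hence a power of $\fp$ annihilates its homology. By \ref{ssec:det}(1) one has $X_\pm/tX_\pm\cong C^i_\pm(\varphi)\otimes_RF$.

The minor formed by the first $n$ columns of $\varphi_t$ is a monic polynomial in $t$, so it is a unit in $A_\fp$. Setting $\rho:=\binom{d-1}{i}$, from \eqref{eq:halves} we get homotopy equivalences
\[
(X_-)_\fp\simeq\shift^i(A_\fp\otimes_RF)^{\rho}\quad\text{and}\quad(X_+)_\fp\simeq\shift^{i+1}(A_\fp\otimes_RF)^{\rho}\,.
\]
The ring $A_\fp$ is flat over $R$ and its maximal ideal is $\fm A_\fp$. This gives $h_{A_\fp\otimes_RF}(z)=h_F(z)$. It remains to apply Lemma~\ref{lem:semicontinuity}.
\end{proof}

\begin{proof}[Proof of Theorem~\emph{\ref{thm:main}}]
Write $I=I_n(\varphi)$. The homology of $F$ has finite length, as it is annihilated by $I$. Fix $i$ with $0\le i\le d-1$, and abbreviate $C^i(\varphi)$, $C^i_\pm(\varphi)$, and $N^i(\varphi)$ to $C$, $C_\pm$, and $N$.

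The map $\partial^C_{i+1}$ defines a morphism of complexes $\sigma\colon\shift^{-1}C_+\to C_-$. Up to sign, $\hh{\sigma\otimes_RF}$ is the connecting map of the exact sequence
\[
0\lra C_-\otimes_RF\lra C\otimes_RF\lra C_+\otimes_RF\lra0\,.
\]
By \ref{ssec:det}(2) the image of $\sigma$ lies in $IC_-$. Hence $\sigma\otimes_RF$ factors through the inclusion
\[
C_-\otimes_RIF\lra C_-\otimes_RF\,.
\]
This is the image of $IF\to F$ under the functor $C_-\lotimes(-)$, so it is zero in $\dcat R$. The connecting map therefore vanishes, and Proposition~\ref{prp:halves} yields
\begin{align*}
h_{C\otimes_RF}(z)&=h_{C_-\otimes_RF}(z)+h_{C_+\otimes_RF}(z)\\
&=(1+z)\Big(\tbinom{d-1}{i}z^ih_F(z)+q_-(z)+q_+(z)\Big)\,.
\end{align*}

The ideal $I$ has grade $d$, so $C$ resolves $N$. Thus $C\otimes_RF$ is quasi-isomorphic to $N\otimes_RF$. Equate the expression above with \eqref{eq:upper}, cancel $1+z$, and compare the coefficients of $z^{s+i}$. The result is
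\[
\ell(N)\,r_{s+i+1}(F)\ \ge\ \ell(N)\,r_{s+i+1}(F)-b_{s+i+1}\ \ge\ \binom{d-1}{i}\,\ell(\HH sF)\,.
\]
Lemma~\ref{lem:length} gives $\ell(N)=\ell(R/I)$, so \eqref{eq:main1} holds.

Finally, \eqref{eq:main2} follows from \eqref{eq:main1}, \eqref{eq:ranks}, and Pascal's identity. For $i=0$ and $i=d$ one also uses that each $r_j(F)$ is non-negative.
\end{proof}

\section{Applications to local algebra}
\label{sec:local}

We start with modules. Here the Cohen-Macaulay hypothesis costs nothing. By the New Intersection Theorem, it holds for every local ring that has a nonzero module of finite length and finite projective dimension.

\begin{theorem}
\label{thm:modules}
Let $F$ be a finite free resolution of an $R$-module $M$. If there is a determinantal ideal $I$ such that
\[
IM=0\quad\text{and}\quad\ell(M)\ge\ell(R/I)\,,
\]
then $r_i(F)\ge\binom{d-1}{i-1}$ holds for $1\le i\le d$, and $\rank F_i\ge\binom di$ holds for $0\le i\le d$.
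\end{theorem}

\begin{proof}
By \ref{ssec:trivial} the ideal $I$ acts trivially on $F$. Apply Theorem~\ref{thm:main} with $s=0$.
\end{proof}

Taking $I=\fm^n$ bounds the length of any counterexample to the Rank Conjecture in terms of its Loewy length.

\begin{corollary}
\label{cor:long}
If $R$ is regular, then the strong form of the Rank Conjecture holds for every module $M$ of finite length with $\fm^nM=0$ and $\ell(M)\ge\binom{d+n-1}{n-1}$.\qed
\end{corollary}

Other determinantal ideals come from a presentation of $M$, by selecting $n+d-1$ relations among $n$ generators.

\begin{corollary}
\label{cor:quotient}
Let $\varphi\colon R^{n+d-1}\to R^n$ be a homomorphism whose cokernel $L$ is nonzero and has finite length. If $F$ is a finite free resolution of a subquotient $M$ of $L$, then one has
\[
r_i(F)\ge\binom{d-1}{i-1}\frac{\ell(M)}{\ell(L)}\qquad\text{for }1\le i\le d\,.
\]
\end{corollary}

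\begin{proof}
The ideal $I:=I_n(\varphi)$ is determinantal and annihilates $L$, and so also $M$. For $d\ge2$ Lemma~\ref{lem:length} gives $\ell(L)=\ell(R/I)$. For $d=1$ this equality is the familiar formula $\ell(\Coker\varphi)=\ell(R/(\det\varphi))$. Now apply Theorem~\ref{thm:main}.
\end{proof}

The next result contains the Level Rank Theorem, which is the case $J=\fm$.

\begin{theorem}
\label{thm:level}
Let $J$ be a parameter ideal of $R$ and $F$ a finite free complex with $\level^JF\le n$. For $s\in\bbZ$ and $0\le i\le d$ one has
\[
\rank F_{s+i}\ \ge\ \binom di\,\binom{d+n-1}{n-1}^{-1}\frac{\ell(\HH sF)}{\ell(R/J)}\,.
\]
\end{theorem}

\begin{proof}
The ideal $J^n$ is determinantal by \ref{ssec:powers}, and it acts trivially on $F$ by Lemma~\ref{lem:level}. The assertion follows from \eqref{eq:main2} and \eqref{eq:colength}.
\end{proof}

\begin{corollary}
\label{cor:total}
Let $R$ be regular and $F$ a finite free complex with $\hh F\ne0$ and $\level^\fm F\le n$. One then has
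\[
\sum_j\rank F_j\ \ge\ 2^d\binom{d+n-1}{n-1}^{-1}.
\]
The right-hand side is $2^{d-o(d)}$ when $n=o(d)$, and it exceeds $(1.069)^d$ when $n\le1+d/4$.
\end{corollary}

\begin{proof}
Choose $s$ with $\HH sF\ne0$ and sum the inequalities of Theorem~\ref{thm:level} over $i$. For $m=n-1$ and every $\varepsilon>0$ the binomial theorem gives
\[
\binom{d+m}{m}\le(1+\varepsilon)^d(1+\varepsilon^{-1})^m\,.
\]
Taking $\varepsilon$ arbitrarily small yields the first estimate, and taking $\varepsilon=1/4$ yields the second.
\end{proof}

Thus, for fixed $c<2$, complexes of total rank at most $c^d$ must have level that grows linearly with $d$. The complexes of Iyengar and Walker in Remark~\ref{rem:sharp} have level two and total rank of order $2^d/\sqrt d$, so a polynomial loss does occur at bounded level.

\subsection{What remains open}
\label{ssec:open}
If $M$ is cyclic and $IM=0$, then $\ell(M)\le\ell(R/I)$. For such modules Theorem~\ref{thm:main} gives only the fraction $\ell(M)/\ell(R/I)$ of the conjectured bound, and this fraction can be exponentially small in $d$.

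The inequality \eqref{eq:main1} makes sense for every $\fm$-primary ideal $I$. If it holds in that generality, then the choice $M=R/I$ gives the Rank Conjecture for all cyclic modules. We do not know whether it does.

\section{Ranks in torus actions}
\label{sec:tori}

Let a torus $T$ of rank $d\ge1$ act with finite stabilizers on a nonempty finite $T$-CW complex $X$. Halperin~\cite{Hal} conjectured that $\dim\CH X\ge2^d$; see \cite{AP} for background.

The \emph{genus} of the action is the least number of invariant open sets needed to cover $X$, each admitting an equivariant map to an orbit $T/\Gamma$ with $\Gamma$ finite. For a free action it is at most the number of open sets, each null-homotopic in $X/T$, needed to cover $X/T$. It can thus be far smaller than the dimension of $X/T$.

\begin{theorem}
\label{thm:torus}
If the action has genus $n$, then one has
\[
\dim\CH X\ \ge\ \frac{2^d}{\sqrt{2d}}\,\binom{d+n-1}{n-1}^{-1}\dim\CH{X/T}\,.
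\]
In particular, $\dim\CH X\ge2^{d-o(d)}$ holds for actions of genus $o(d)$.
\end{theorem}

\begin{proof}
Set $S:=\CH{BT}=\bbQ[x_1,\dots,x_d]$ and $J:=(x_1,\dots,x_d)$. For a $T$-space $U$, let $\Omega(U)$ be the DG $S$-algebra of rational polynomial forms on its Borel construction. The DG $S$-module $\Omega(X)$ has a semifree resolution $F$ with underlying graded module $S\otimes_\bbQ\CH X$. Since the stabilizers are finite, one has $\hh F\cong\CH{X/T}$. For these facts see \cite{AP}. Set $h:=\dim\hh F$.

We first check that $J^nF\to F$ is zero in $\dcat S$. Let $U_1,\dots,U_n$ be a cover as in the definition of the genus. The alternating \v Cech complex of this cover is quasi-isomorphic to $\Omega(X)$. It has a filtration of length $n$ whose factors are finite sums of shifts of DG modules $\Omega(U)$, where $U$ is an intersection of members of the cover.

Each such $\Omega(U)$ is a DG module over $\Omega(T/\Gamma)$ for some finite $\Gamma$. The latter is quasi-isomorphic to $\bbQ$ as a DG $S$-algebra. Hence $\Omega(U)$ is isomorphic in $\dcat S$ to a direct sum of shifts of $S/J$. All maps in the proof of Lemma~\ref{lem:level} are homogeneous, so that proof applies in $\dcat S$ and gives the claim.

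Fix $i$ with $0\le i\le d-1$ and set $\rho:=\binom{d-1}i$. Totalize $C:=C^i(\tau_n)$ and its halves $C_\pm$ to DG $S$-modules. As in the proof of Theorem~\ref{thm:main}, the claim implies
\[
\dim\hh{C\otimes_SF}=\dim\hh{C_-\otimes_SF}+\dim\hh{C_+\otimes_SF}\,.
\]
The complex $C$ resolves a graded module of dimension $\binom{d+n-1}{n-1}$, by Lemma~\ref{lem:length} and \eqref{eq:colength}. So the left-hand side is at most $\binom{d+n-1}{n-1}\dim\CH X$.

Next we show that each term on the right is at least $\rho h$. Let $t$ be a variable of degree two and set $y:=x_1+t$. Let $\tau'$ be obtained from $\tau_n$ by replacing $x_1$ with $y$, and set $W:=C^i_\pm(\tau')\otimes_SF$.

The DG $S[t]$-module $W$ has a finite filtration whose factors are shifts of $F[t]$. Thus $\hh W$ is finitely generated over $\bbQ[t]$, and $x_1$ acts nilpotently on it. It follows that $y$ acts bijectively on $\hh W[t^{-1}]$, and likewise on $\hh F[t^{\pm1}]$.

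The matrix $\tau'$ has $y^n$ as a maximal minor. Applying \eqref{eq:halves} over $S[t^{\pm1},y^{-1}]$ therefore shows that $\hh W[t^{-1}]$ is a direct sum of $\rho$ shifts of $\hh F[t^{\pm1}]$. So $\hh W$ has rank $\rho h$ over $\bbQ[t]$. The space $\hh W/t\hh W$ embeds in $\hh{W/tW}=\hh{C_\pm\otimes_SF}$, so the latter has dimension at least $\rho h$.

Altogether we have
\[
\binom{d+n-1}{n-1}\dim\CH X\ \ge\ 2\binom{d-1}{i}\,h\,.
\]
It remains to take $i=\lfloor(d-1)/2\rfloor$, for which $2\binom{d-1}{i}\ge2^d/\sqrt{2d}$.
\end{proof}

\end{document}
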